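\documentclass[11pt,a4paper,reqno,oneside]{amsart}
\usepackage{amssymb}
\usepackage{geometry}
\usepackage{enumitem}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\Mat}[4]{\begin{pmatrix}#1&#2\\#3&#4\end{pmatrix}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}

\title{On the $d$-invariants of $\Sigma(2,q,r)$ and double covers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the classification, due to Harichurn, Khan, N\'emethi and Svoboda, of the Brieskorn spheres $\Sigma(2,q,r)$ with vanishing $d$-invariant. Resolving $z^2=x^r+y^q$ as a double cover, we write $4d$ as the maximum of a polynomial of degree at most three in variables $\pm1$. The polynomial has mean zero. It has a cubic term if $q/r$ lies inside an even interval, and otherwise its terms cancel in pairs.
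\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}\label{sec:intro}

The $d$-invariant of Ozsv\'ath and Szab\'o \cite{OSgraded} assigns an even integer to each oriented integral homology $3$-sphere. It vanishes when the sphere bounds a rational homology $4$-ball. For a Brieskorn sphere $\Sigma(p,q,r)$, oriented as the link of a singularity, it can be computed from the intersection lattice of a resolution \cite{OSplumbed,Nemethi}, and closed formulas are known for several families, see e.g.\ \cite{Tweedy,KS}.

Recently, Harichurn, Khan, N\'emethi and Svoboda \cite{HKNS} determined all $\Sigma(2,q,r)$ with $d=0$. Their proof, the only one we know of, has three steps besides the combinatorics. They first show, by continued fractions and plumbing calculus, that three surgeries on singular fibers preserve $d$; two of these go back to Lidman and Tweedy \cite{LT}. They then prove that $d>0$ for $\frac12<\frac qr\le\frac35$, using an embedding obstruction of Lecuona and Lisca \cite{LL} and Elkies' characterization of $\Z^n$ \cite{ElkiesZn}. A further lattice isomorphism extends this range to $\frac12<\frac qr<\frac23$.

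In this paper we replace these three steps by one computation. The idea is to use a larger resolution than the minimal one, namely a double cover of a blow-up of $\C^2$. The exceptional classes of the blow-ups lift to an orthogonal rational basis of the lattice, consisting of vectors of square $-2$. In this basis $d$ depends only on parities, and these can be read from the path to $q/r$ in the Stern--Brocot tree. Apart from textbook facts on surfaces and fractions, the only result we quote is the lattice formula \eqref{eq:OS} for $d$, which is also the starting point of \cite{HKNS}.

The tools themselves are classical. For the resolution of $z^2=f(x,y)$ by a double cover, see Laufer \cite{Laufer} and Calabri--Ferraro \cite{CF}. The description of characteristic vectors by parities is the standard relation between the shadow of a binary code and the shadow of its lattice, as in \cite{ElkiesCodes}; see Remark~\ref{rem:codes}. What we add is the observation that together they turn the classification into a parity count.

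\subsection{Main Results}\label{ss:main}
Throughout, $0<q<r$ are coprime odd integers. Fractions are in lowest terms, and $\GL(2,\Z)$ acts on them through the identification of $\frac ab$ with the column $\binom ab$. The following definitions come from \cite{HKNS}. An interval $[\frac ab,\frac{a'}{b'}]$ is \emph{even} if
\[
0<\frac ab<\frac{a'}{b'}<1,\qquad a'b-ab'=1,\qquad b\text{ and }a'\text{ are even}.
\]
If it is maximal among even intervals under inclusion, its \emph{V-fraction} is
\[
\frac{3a-a'}{3b-b'}\quad\text{if }b<b',\qquad\qquad \frac{3a'-a}{3b'-b}\quad\text{if }b>b'.
\]
Let $\cM$ be the set of rational numbers interior to some even interval, and let $\cV$ be the set of V-fractions.

\begin{theorem}[{\cite[Theorem 1]{HKNS}}]\label{th:main}\leavevmode
\begin{enumerate}[label=(\roman*),font=\upshape]
\item $d(\Sigma(2,q,r))>0\iff q/r\in\cM$.
\item $d(\Sigma(2,q,r))=0\iff q/r\in\cV$.
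\end{enumerate}
\end{theorem}

We also recover the two descriptions of $\cM$ and $\cV$ by monoids. Let $\fm$ be the monoid generated by
\[
h_1=\Mat1021,\qquad h_2=\Mat0112,\qquad h_4=\Mat{-1}{2}{-2}{3}.
\]
Put
\[
O=\Mat0111,\ \ g_1=\Mat1201,\ \ g_2=\Mat1211,\ \ g_3=\Mat1112,\ \ g_4=\Mat1021,\ \ u=\Mat0110,
\]
and let $\fm'$ be the monoid generated by $g_1,g_2,g_4$. The \emph{matrix of an interval} has its left and right endpoints as first and second column.

\begin{theorem}[{\cite[Theorems 2 and 3]{HKNS}}]\label{th:monoid}
The monoids $\fm$ and $\fm'$ are free on the given generators. Moreover:
\begin{enumerate}[label=(\roman*),font=\upshape]
\item $\cM$ is the union of the $\fm$-orbits of the points of $(\frac12,\frac23)\cap\Q$, and $h\mapsto h\binom13$ is a bijection $\fm\to\cV$.
\item The matrices of the maximal even intervals are exactly the products $Og\,g_3u^\epsilon$, where $g\in\fm'$ and $\epsilon\in\{0,1\}$ is the number of letters $g_2$ in $g$ modulo $2$. The map $g\mapsto Og\binom21$ is a bijection $\fm'\to\cV$.
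\end{enumerate}
\end{theorem}

The interval $[\frac12,\frac23]$ is even, so the non-vanishing statement \cite[Theorem 4]{HKNS} is a special case of Theorem~\ref{th:main}. We deduce Theorem~\ref{th:main} from Proposition~\ref{prop:formula}, a formula for $d(\Sigma(2,q,r))$ that holds for all $q$ and $r$.

\subsection{Paper Outline}
Section~\ref{sec:comb} contains two lemmas on fractions. In Section~\ref{sec:res} we recall the formula for $d$ and construct the resolution, and in Section~\ref{sec:lattice} we compute its lattice. The theorems are proved in Section~\ref{sec:proof} and illustrated in Section~\ref{sec:examples}. A reader interested only in Theorem~\ref{th:main}(i) can skip Subsection~\ref{ss:V}.

\section{Parities in the Stern--Brocot tree}\label{sec:comb}

Call $[\frac ab,\frac{a'}{b'}]\subset[\frac01,\frac10]=[0,\infty]$ \emph{elementary} if $a'b-ab'=1$. Its \emph{mediant} $\frac{a+a'}{b+b'}$ cuts it into two elementary intervals, its \emph{halves}. Repeated halving of $[0,\infty]$ produces each positive rational number exactly once as a mediant \cite[\S4.5]{GKP}. An elementary interval is determined by its mediant $\frac ce$, since $cb-ea=1$ has only one solution with $0\le a<c$. So repeated halving also produces every elementary interval.

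\subsection{Marked fractions}
By the above, the elementary intervals with $q/r$ in their interior form a chain
\[
I_1=[0,\infty]\ \supset\ I_2=[0,1]\ \supset\ \cdots\ \supset\ I_n,
\]
where $I_{j+1}$ is a half of $I_j$ and $q/r$ is the mediant of $I_n$. Let $T_j$ be the three-element set formed by the endpoints and the mediant of $I_j$.

Put $m(\frac ab)=\min(ra,qb)$, and call $\frac ab$ \emph{marked} if this number is odd. Since $q$ and $r$ are odd, we have the following rule:
\begin{equation}\label{eq:rule}
\begin{aligned}
&\text{a fraction of type odd/odd is always marked;}\\
&\text{a fraction of type odd/even is marked if and only if it is less than } q/r;\\
&\text{a fraction of type even/odd is marked if and only if it is greater than } q/r.
\end{aligned}
\end{equation}
In particular, $\frac01$ and $\frac10$ are unmarked.

\begin{lemma}\label{lem:triangle}
Each $T_j$ contains a marked fraction. Some $T_j$ consists of three marked fractions if and only if $q/r\in\cM$.
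\end{lemma}

\begin{proof}
Any two members of $T_j$ bound an elementary interval, so their columns differ modulo $2$. Thus $T_j$ has one member of each type, and the one of type odd/odd is marked. Let $\alpha$ and $\beta$ be the members of types odd/even and even/odd. By \eqref{eq:rule}, all of $T_j$ is marked if and only if $\alpha<q/r<\beta$.

If these inequalities hold, then $[\alpha,\beta]$ is one of the $I_k$. As $\alpha\ne0$ and $\beta\neq1$, it lies in $(0,1)$, so it is even. Conversely, an even interval with $q/r$ in its interior is some $I_j$, and its left and right endpoints are the members $\alpha$ and $\beta$ of $T_j$.
\end{proof}

\subsection{Maximal even intervals and V-fractions}\label{ss:V}
Write $J=[\frac12,\frac23]$. The next lemma is a condensed form of the combinatorics of \cite[Section 2]{HKNS}. The tiling used in its proof is taken from \cite[Section 2.3]{HKNS}.

\begin{lemma}\label{lem:monoid}\leavevmode
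\begin{enumerate}[label=(\alph*),font=\upshape]
\item Every fraction of type odd/odd in $(0,1)$ can be written uniquely as $h(t)$, where $h$ is a possibly empty word in $h_1,h_2,h_4$ and $t\in\{\frac13\}\cup(\frac12,\frac23)$.
\item Every even interval lies in $hJ$ for some $h\in\fm$. The intervals $hJ$ are exactly the maximal even intervals, and the V-fraction of $hJ$ is $h(\frac13)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The maps $h_1,h_2,h_4$ send $[0,1]$ bijectively onto $[0,\frac13]$, $[\frac13,\frac12]$, $[\frac23,1]$. These three intervals and $J$ tile $[0,1]$. The images of $\frac ab\in[0,1]$ have the positive denominators $b+2a$, $2b+a$, $3b-2a$, which exceed $b$ when $0<\frac ab<1$. The maps $h_1,h_4$ are increasing and preserve the parities of numerator and denominator, while $h_2$ is decreasing and exchanges them. Hence $h_i(t)$ has type odd/odd if and only if $t$ does, and for $I\subset[0,1]$ the interval $h_iI$ is even if and only if $I$ is.

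(a) Such a fraction either equals $\frac13$ or is interior to exactly one tile. This decides whether $h$ is empty and, if it is not, determines its first letter. Remove that letter and use induction on the denominator.

(b) The only elementary subintervals of $[0,1]$ not contained in a tile are $[0,1]$, $[0,\frac12]$ and $[\frac12,1]$, and none of them is even. So an even interval either lies in $J$, or equals $h_iI$ for an even interval $I$ with smaller denominators. By induction it lies in some $hJ$. The intervals $hJ$ are even. For distinct words they have disjoint interiors, because after cancelling the common prefix they lie in different tiles. Thus they are exactly the maximal even intervals.

Finally, $h\binom23-h\binom12=h\binom11$ has positive second entry, so $h\binom12$ is the endpoint of $hJ$ with the smaller denominator. The V-fraction is therefore $3h\binom12-h\binom23=h\binom13$.
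\end{proof}

\section{Lattices and resolutions}\label{sec:res}

\subsection{The $d$-invariant}
Let $f=x^r+y^q$, so that $\Sigma(2,q,r)$ is the link of the singularity $z^2=f$. For a resolution of this singularity, let $L$ be the lattice freely generated by the irreducible exceptional curves, with the intersection form $(\,,\,)$. It is negative definite, and it is unimodular because the link is an integral homology sphere. A vector $k\in L$ is \emph{characteristic} if $(k,l)\equiv(l,l)\pmod2$ for all $l\in L$. These vectors form a coset of $2L$, and
\begin{equation}\label{eq:OS}
4\,d(\Sigma(2,q,r))=\max_{k\text{ characteristic}}\bigl((k,k)+\operatorname{rank}L\bigr).
\end{equation}
Indeed, \cite[Corollary 1.5]{OSplumbed} gives this formula for the boundary of any unimodular negative definite plumbing tree of spheres with at most two bad vertices. Here a vertex is bad if its weight exceeds minus its valency. The minimal good resolution graph is star-shaped (empty if $q=1$), and only its central vertex can be bad. A blow-up adds an orthogonal summand $\langle-1\rangle$ to $L$, which does not change the right-hand side. So \eqref{eq:OS} holds for every resolution.

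\subsection{The resolution as a double cover}\label{ss:res}
We blow up $\C^2$ in two stages, using the same name for a curve and its strict transforms.

\smallskip
\noindent\textbf{Stage 1.} Label the axes $E_{0/1}=\{y=0\}$ and $E_{1/0}=\{x=0\}$. For $j=1,\dots,n$, blow up the intersection point $P_j$ of the two curves labelled by the endpoints of $I_j$, and label the new curve by the mediant of $I_j$. By induction, at each step the surface is covered by charts
\[
x=\xi^a\eta^{a'},\qquad y=\xi^b\eta^{b'},
\]
one for each pair of consecutive labels $\frac ab<\frac{a'}{b'}$, in which $E_{a/b}=\{\xi=0\}$ and $E_{a'/b'}=\{\eta=0\}$. After the last step $q/r$ is a label, so it is not strictly between two consecutive labels. In each chart we then have
\[
f=\xi^{m(a/b)}\,\eta^{m(a'/b')}\,\bigl(1+\xi^{|ra-qb|}\,\eta^{|ra'-qb'|}\bigr).
\]
The last factor is $1+\xi$ or $1+\eta$ if one of the two labels is $q/r$. Otherwise it has no zero on $\{\xi\eta=0\}$. Thus the divisor of $f$ has normal crossings, and its multiplicity along $E_{a/b}$ is $m(\frac ab)$. Call a curve \emph{marked} if $f$ vanishes along it to odd order. The marked curves are those with marked labels, together with the strict transform of $\{f=0\}$.

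\smallskip
\noindent\textbf{Stage 2.} Blow up all points $P_{n+1},\dots,P_s$ at which two marked curves meet. The new curves have even multiplicity, so in the resulting surface $Y$ the marked curves are smooth and pairwise disjoint.

\smallskip
Let $X$ be the normalization of $\{z^2=f\}\subset Y\times\C$. Locally on $Y$, the function $f$ is a square or a square times a coordinate. Hence $X$ is smooth, and $\pi\colon X\to Y$ is a double cover branched along the marked curves. As $Y\to\C^2$ is proper and is an isomorphism away from the origin, $X$ is a resolution of our singularity. From now on $L$ is its lattice.

Let $\cB$ be the set of marked \emph{exceptional} curves of $Y$. For $1\le j\le s$ define
\[
S_j=\{E\in\cB: E\text{ passes through }P_j\text{ or is created by blowing up }P_j\}.
\]
For $j\le n$, the curves in $S_j$ are those labelled by the marked members of $T_j$. For $j>n$, the set $S_j$ has one or two elements. Since the $T_j$ are distinct, Lemma~\ref{lem:triangle} becomes the following statement.

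\begin{lemma}\label{lem:sets}
We have $1\le|S_j|\le3$ for all $j$, and no three-element set occurs twice among the $S_j$. A three-element set occurs if and only if $q/r\in\cM$.\qed
\end{lemma}

\section{A formula for \texorpdfstring{$d$}{d} (via an orthogonal basis)}\label{sec:lattice}

Let $e_j$ be the total transform in $Y$ of the curve created at $P_j$, and put $\rho_j=\pi^*e_j\in L$. We have $(e_i,e_j)=-\delta_{ij}$, and $\pi^*$ doubles intersection numbers, so
\[
(\rho_i,\rho_j)=-2\delta_{ij}.
\]

\begin{lemma}\label{lem:lattice}
The lattice $L$ has rank $s$. It is generated by $\rho_1,\dots,\rho_s$ and the vectors
\[
w_E=\frac12\sum_{j\,:\,E\in S_j}\rho_j\qquad(E\in\cB).
\]
\end{lemma}

\begin{proof}
We first check that every unmarked exceptional curve of $Y$ crosses a marked curve transversally. This is clear for the curves of Stage 2. If $E_{a/b}$ is unmarked and $\frac ab<\frac qr$, then $a$ is even. The next label $\frac{a'}{b'}\le\frac qr$ satisfies $a'b-ab'=1$, so $m(\frac{a'}{b'})=ra'$ is odd. The crossing of these two curves is not blown up in Stage 2. The case $\frac ab>\frac qr$ is symmetric, using denominators and the preceding label.

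It follows that the preimage of an unmarked exceptional curve is a double cover of it with a simple branch point, and so is irreducible. For $E\in\cB$, the divisor $\pi^*E$ is twice an irreducible curve. Hence $L$ has a basis indexed by the $s$ exceptional curves of $Y$, consisting of $\pi^*E$ for $E\notin\cB$ and $\frac12\pi^*E$ for $E\in\cB$.

If $E$ is created at $P_i$, then $E=e_i-\sum e_j$, where the sum is over the later centres $P_j$ lying on $E$. So $\pi^*E$ is an integral combination of the $\rho_j$, and for $E\in\cB$ so is $\frac12\pi^*E-w_E$.
\end{proof}

\begin{proposition}\label{prop:formula}
Fix a characteristic vector $\kappa=\sum_j\kappa_j\rho_j$. Then the $\kappa_j$ are integers, and
\[
4\,d(\Sigma(2,q,r))=\max_{\varepsilon\in\{\pm1\}^{\cB}}\Phi(\varepsilon),
\qquad\text{where}\qquad
\Phi(\varepsilon)=\sum_{j=1}^s(-1)^{\kappa_j}\prod_{E\in S_j}\varepsilon_E .
\]
If $S_i=S_j$ with $i\neq j$, then the $i$-th and $j$-th terms of $\Phi$ cancel.
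\end{proposition}

\begin{proof}
Let $k=\sum k_j\rho_j$, with $k_j\in\Q$, be any characteristic vector. Then $(k,\rho_j)=-2k_j$ is even, so $k_j\in\Z$. We have
\[
(k,k)+s=\sum_j(1-2k_j^2)\le\sum_j(-1)^{k_j},
\]
with equality when all $k_j\in\{0,1\}$. Adding multiples of the vectors $2\rho_j$ achieves this without changing any parity. So, by \eqref{eq:OS}, $4d$ is the maximum of $\sum_j(-1)^{k_j}$ over $k\in\kappa+2L$. By Lemma~\ref{lem:lattice}, the remaining generators of $2L$ are the vectors $2w_E$. Adding $2w_E$ changes the sign $(-1)^{k_j}$ exactly when $E\in S_j$. This proves the formula.

Suppose that $S_i=S_j$ with $i\ne j$, and put $l=\frac12(\rho_i+\rho_j)$. Its product with each generator in Lemma~\ref{lem:lattice} is $0$ or $-1$. Since $L$ is unimodular, $l\in L$. As $(l,l)=-1$, the number $(\kappa,l)=-\kappa_i-\kappa_j$ is odd.
\end{proof}

\begin{remark}\label{rem:codes}
Lemma~\ref{lem:lattice} says that, up to the sign of the form, $L$ arises by Construction~A \cite[Chapter 7]{CS} from the self-dual binary code spanned by the sets $\{j:E\in S_j\}$, $E\in\cB$. The parity vectors $(k_j\bmod 2)_j$ form the shadow of this code. Elkies \cite{ElkiesCodes} showed, using weight enumerators, that the shadow of a self-dual code of length $s$ has minimal weight $s/2$ only for a direct sum of repetition codes of length two. The averaging argument below proves directly the case that we need.
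\end{remark}

\section{Proof of Theorems 1 and 2}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Suppose that $q/r\in\cM$. By Lemma~\ref{lem:sets}, some cubic monomial occurs exactly once in $\Phi$. Distinct square-free monomials are distinct characters of the group $\{\pm1\}^{\cB}$, hence linearly independent, so $\Phi$ is not identically zero. No $S_j$ is empty, so the mean of $\Phi$ over this group is zero. Therefore $\Phi$ takes a positive value, and $d>0$ by Proposition~\ref{prop:formula}.

Suppose that $q/r\notin\cM$. By Lemma~\ref{lem:sets}, each $S_j$ has one or two elements. For all $E,F\in\cB$, the number
\[
\#\{j: E,F\in S_j\}=-2(w_E,w_F)
\]
is even. Taking $E\ne F$, we see that each two-element set occurs an even number of times among the $S_j$. Taking $E=F$ and subtracting the two-element sets that contain $E$, we get the same for the set $\{E\}$. By Proposition~\ref{prop:formula}, the terms of $\Phi$ cancel in pairs, and $d=0$.

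This proves (i), and shows that $d=0$ exactly when $q/r\notin\cM$. By Lemma~\ref{lem:monoid}(b),
\begin{equation}\label{eq:orbits}
\cM=\bigl\{h(t): h\in\fm,\ t\in(\tfrac12,\tfrac23)\cap\Q\bigr\},\qquad
\cV=\bigl\{h(\tfrac13): h\in\fm\bigr\}.
\end{equation}
By Lemma~\ref{lem:monoid}(a), $q/r$ lies in exactly one of these two sets. This gives (ii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:monoid}]
By Lemma~\ref{lem:monoid}(a), distinct words in $h_1,h_2,h_4$ take distinct values at $\frac13$. So $\fm$ is free, and (i) follows from \eqref{eq:orbits}.

As observed in \cite{HKNS}, direct multiplication gives $h_iO=Og_i$ for $i=1,2,4$. Hence $g\mapsto h=OgO^{-1}$ is an isomorphism $\fm'\to\fm$ sending $g_i$ to $h_i$, and
\[
Og\binom21=h\binom13,\qquad Og\,g_3=h\Mat1223 .
\]
The columns of the last matrix are the endpoints of $hJ$. They are in increasing order exactly when $h$ contains an even number of letters $h_2$, and right multiplication by $u$ exchanges them. So (ii) follows from (i) and Lemma~\ref{lem:monoid}(b).
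\end{proof}

\section{Examples}\label{sec:examples}

We give one example of each case. We use the same letter for a curve in $\cB$ and for its variable, and we write each set $S_j$ as a monomial.

\begin{example}
For $q/r=3/5$ the mediants are $\frac11,\frac12,\frac23,\frac35$, with multiplicities $3,5,9,15$. All four curves are marked; call them $A,B,C,D$. Stage 1 gives the sets $A$, $AB$, $ABC$, $BCD$. The curves then form the chain $B,D,C,A$, and the strict transform of $\{f=0\}$ meets $D$. So Stage 2 gives $BD$, $CD$, $AC$, $D$. Each letter occurs four times, so every $w_E$ has square $-2$ and we may take $\kappa=0$. Thus
\[
\Phi=A+AB+ABC+BCD+BD+CD+AC+D .
\]
Its maximum is $8$, and $d(\Sigma(2,3,5))=2$.
\end{example}

\begin{example}
For $q/r=5/7$ the mediants are $\frac11,\frac12,\frac23,\frac34,\frac57$, with multiplicities $5,7,14,20,35$. The marked exceptional curves are $A=E_{1/1}$, $B=E_{1/2}$ and $C=E_{5/7}$. Stage 1 gives the sets $A$, $AB$, $AB$, $A$, $C$, and Stage 2 gives one more copy of $C$. Each set occurs twice, so $\Phi=0$ and $d(\Sigma(2,5,7))=0$. The six vectors $\frac12(\rho_1\pm\rho_4)$, $\frac12(\rho_2\pm\rho_3)$, $\frac12(\rho_5\pm\rho_6)$ diagonalize $L$.
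\end{example}

\end{document}
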